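\documentclass[pre,twocolumn,amsmath,amssymb,nofootinbib,floatfix]{revtex4}

\begin{document}

\title{Randomly-dilute Ising criticality at the topological transitions\\
of the three-dimensional random-plaquette ${\mathbb Z}_2$ gauge model}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We identify the universality class of the deconfinement transitions of
the three-dimensional lattice ${\mathbb Z}_2$ gauge model with a small
concentration $q$ of quenched wrong-sign plaquettes. Recent simulations
found $\nu=0.82(2)$ and attributed this value to a new class. We find
instead that the weak-disorder transitions are dual to those of
randomly-dilute Ising systems, so that $\nu=0.683(2)$, with
correction-to-scaling exponent $\omega=0.33(3)$. The derivation combines
exact lattice identities with the standard renormalization-group theory
of weakly random magnets. It also fixes the initial slope of the
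transition line, $dK_c/dq\approx 6.613$, and the normalization of the
crossover from the pure behavior. At the simulated values of $q$ the
coupling that drives this crossover exceeds the largest value allowed in
a random-bond ferromagnet, which suggests that the measured exponent is
an effective one.
\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

Uncorrelated quenched disorder coupled to the energy changes the
critical behavior of a system whose specific-heat exponent is
positive~\cite{Harris-74,Cardy-book}. The best understood
three-dimensional (3D) example is the Ising ferromagnet. Site dilution,
bond dilution, and a moderate fraction of antiferromagnetic bonds all
lead to the randomly-dilute Ising (RDI) universality class, see, e.g.,
Refs.~\cite{Betal-98,PV-00,CPPV-04,HPPV-07-rdi,HPPV-07,KS-17}. Its
exponents are~\cite{HPPV-07-rdi}
\begin{equation}
\nu=0.683(2),\quad \eta=0.036(1),\quad \omega=0.33(3).
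\label{rdiexp}
\end{equation}

The corresponding problem for transitions without a local order
parameter is posed by the 3D random-plaquette ${\mathbb Z}_2$ gauge
model (RPGM), in which each plaquette coupling has the wrong sign with
probability $q$. This model describes error correction in the toric code
with faulty measurements~\cite{DKLP-02}, and its phase diagram was
outlined in Refs.~\cite{WHP-03,OAIM-04}. Bonati and Vicari~\cite{BV-26}
studied its critical behavior through the finite-size scaling (FSS) of
the energy cumulants, on lattices of size $L\le 32$. They obtained
$\nu=0.82(2)$ at $q=0.015$ and $\nu=0.84(8)$ at $q\approx 0.022$, and
concluded that weak disorder produces a new universality class, distinct
from both the Ising and the RDI ones. The same exponent was then used to
describe one transition line of the disordered gauge Higgs
model~\cite{BV-26-H}. Ref.~\cite{BV-26} saw no reason to expect RDI
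behavior, because negative couplings spoil the duality with the Ising
model~\cite{Wegner-71}.

In this paper we determine the weak-disorder universality class
analytically, and reach a different conclusion. There is a $q_0>0$ such
that, for $0<q<q_0$, the transition of the RPGM is dual to the RDI
transition and has the exponents (\ref{rdiexp}). The main step is an
exact rewriting of the plaquette weight. It shows that the RPGM differs
from a gauge model with \emph{positive} random couplings only by
operators involving three or more replicas, which are irrelevant. The
latter model is exactly dual to a random-bond ferromagnet. The same
argument shows that the class does not depend on the disorder
distribution, and gives the slope of the transition line and the
normalization of the crossover.

The lattice identities and bounds below are exact. The identification of
the class is a renormalization-group (RG) derivation, not a mathematical
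theorem. It rests on two standard properties of the RG flow of random
Ising systems, stated in Sec.~\ref{rg}, and it does not determine $q_0$.
We perform no simulations, and the numbers in Eq.~(\ref{rdiexp}) are
those of Ref.~\cite{HPPV-07-rdi}.

The paper is organized as follows. Sec.~\ref{model} defines the model.
Sec.~\ref{dual} shows what remains of duality in the presence of
disorder. In Sec.~\ref{match} we construct the ferromagnet equivalent to
the RPGM, and in Sec.~\ref{rg} we derive the critical behavior.
Sec.~\ref{num} discusses the available numerical results, and
Sec.~\ref{conclu} contains our conclusions.

\section{The model}
\label{model}

We consider a periodic cubic lattice with $V=L^3$ sites and variables
$\sigma=\pm1$ on its links. If $\Pi_p$ is the product of the four link
variables around the plaquette $p$, the partition function and the
quenched free-energy density are
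\begin{equation}
Z=\sum_{\{\sigma\}}\exp\Big(\sum_p K_p\Pi_p\Big),\qquad
F=\frac{1}{V}[\ln Z].
\label{zdef}
\end{equation}
The couplings $K_p$ are independent and identically distributed, and
square brackets denote their average. In the RPGM, $K_p=K$ with
probability $1-q$ and $K_p=-K$ with probability $q$. The energy
cumulants of Ref.~\cite{BV-26} are $B_k=\partial_K^kF$.

The pure model is critical at $K=K_0$, where
\begin{equation}
v_0\equiv e^{-2K_0}=\tanh\beta_0\approx 0.218095,
\end{equation}
and $\beta_0=0.221654626(5)$~\cite{FXL-18} is the critical coupling of
the simple-cubic Ising model. Thus $K_0\approx0.761413$. We also need
the nearest-neighbor spin correlation of that model at
$\beta_0$~\cite{FB-10},
\begin{equation}
E\approx 0.33020.
\end{equation}
The two lowest nontrivial ${\mathbb Z}_2$-even scalar operators at the
Ising fixed point have dimensions~\cite{KPSV-16,SD-17}
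\begin{equation}
\Delta_\varepsilon=3-1/\nu_{\cal I}\approx1.4126,\quad
\Delta'=3+\omega_{\cal I}\approx3.83,
\label{dims}
\end{equation}
and the specific-heat exponent is $\alpha_{\cal I}\approx0.110$.

\section{Duality in the presence of disorder}
\label{dual}

Each plaquette $p$ is crossed by one bond $b=(y,y')$ of the dual
lattice. We place spins $s_y=\pm1$ on the dual sites and set
$u_b=z_bs_ys_{y'}$. The signs $z_b$ implement one of the eight
combinations of periodic and antiperiodic boundary conditions. For
arbitrary real couplings, Wegner's duality~\cite{Wegner-71} takes the
form
\begin{equation}
Z=\frac12\sum_{z}\sum_{\{s\}}\prod_b
\big(e^{K_p}+e^{-K_p}u_b\big).
\label{duality}
\end{equation}
To check it, let $\Gamma$ be the set of bonds dual to the plaquettes
with $\Pi_p=-1$. The allowed sets $\Gamma$ have even degree at every
dual site and even winding in each direction, and each of them comes
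from $2^{V+2}$ link configurations. If we expand the product in
Eq.~(\ref{duality}), the sums over $s$ and $z$ select the same sets,
with the same weights and with multiplicity $2^{V+3}$.

When all $K_p$ are positive, each factor is proportional to
$e^{J_bu_b}$, with
\begin{equation}
\tanh J_b=e^{-2K_p}.
\label{jdual}
\end{equation}
A gauge model with independent positive couplings is therefore, sample
by sample, a random-bond Ising ferromagnet summed over boundary
conditions. Duality has been used in a similar way for quantum gauge
models with non-negative random couplings~\cite{KPPVG-20}.

Reversing the sign of $K_p$ multiplies the corresponding factor in
Eq.~(\ref{duality}) by $u_b$. Applied to one plaquette of the pure
critical model, this gives
\begin{equation}
\langle e^{-2K_0\Pi_p}\rangle_0=E\qquad(L\to\infty).
\label{eident}
\end{equation}
Applied to the RPGM, it gives
\begin{equation}
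Z=\frac12(2\sinh2K)^{3V/2}\sum_{z,\{s\}}
e^{\beta\sum_bu_b}\prod_{b\in W}u_b,
\label{signed}
\end{equation}
where $\tanh\beta=e^{-2K}$ and $W$ is the set of bonds dual to the
wrong-sign plaquettes. Each defect inserts a local \emph{even} operator,
so the disorder generates no random field in the dual model.

The weights in Eq.~(\ref{signed}) are not positive. However, the signs
cancel locally, in the following precise sense. Fix $K_1>K_0$, an
integer $m$, and $\kappa>0$. For an integer $R\ge1$, group the bonds of
$W$ into clusters, joining two bonds when they have endpoints within
distance $2R+1$ in the maximum norm. \emph{One can choose $R$ so that,
for all $K\in[K_0,K_1]$, all $W$, and all large $L$, the factor
$U=\prod u_b$ of every cluster with at most $m$ bonds can be replaced by
a positive constant times $e^{h}$ without changing $Z$. Here $h$ is a
real even function of the spins within distance $R+1$ of the cluster,
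and $|h|\le\kappa$.}

To prove this, let $\Lambda$ be the set of sites within distance $R$ of
the endpoints of the cluster. The sets belonging to different clusters
are disjoint and not adjacent. For large $L$ we can remove the signs
$z_b$ around $\Lambda$ by redefining the spins. Summing over the spins
in $\Lambda$, we may then replace $U$ by its pure Ising average
$\langle U\rangle_\Lambda^\tau$ at fixed boundary spins $\tau$. This is
an even function of $\tau$.

We now bound it with standard correlation inequalities~\cite{FV-book}.
The spin configurations for all boundary conditions can be coupled so
that they lie between those with minus and plus boundary conditions.
Two of them thus differ at a site $y$ with probability at most
$\langle s_y\rangle_\Lambda^+$. Since $\beta\le\beta_0$, for an endpoint
$y$ this is at most $M_R$, the magnetization at $\beta_0$ at the center
of a cube of side $2R+1$ with plus boundary conditions. The factor $U$
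involves at most $2m$ spins, and its infinite-volume value
$\langle U\rangle_\beta$ is an average over $\tau$. Hence
\begin{equation}
|\langle U\rangle_\Lambda^\tau-\langle U\rangle_\beta|\le4mM_R .
\end{equation}
Griffiths' inequalities give
$\langle U\rangle_\beta\ge(\tanh\beta)^m\ge e^{-2mK_1}$. The spontaneous
magnetization of the 3D Ising model vanishes at
$\beta_0$~\cite{ADS-15}, so $M_R\to0$ as $R\to\infty$. It is enough to
choose $R$ with $4mM_Re^{2mK_1}\le1-e^{-\kappa}$, and to set
$h=\ln(\langle U\rangle_\Lambda^\tau/\langle U\rangle_\beta)$.

A cluster that is left out contains a connected set of $m+1$ defects, so
such clusters have density $O(q^{m+1})$. Apart from defects whose
density is smaller than any prescribed power of $q$, the RPGM is thus
exactly an Ising magnet with weak, real, even, short-ranged random
interactions. This already points to RDI behavior. The derivation that
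follows does not use this approximation, and keeps clusters of all
sizes.

\section{The equivalent ferromagnet}
\label{match}

We now compare different disorder distributions in the gauge variables,
where all weights are positive. An expansion in the cumulants of $K_p$
is not useful here, because a wrong-sign plaquette is a strong
perturbation and all these cumulants are of order $q$. We instead expand
around the pure critical model with a subtracted energy operator, in the
spirit of the single-defect calculations of
Refs.~\cite{Harris-74,Domany-79}. We define
\begin{equation}
\phi_p=e^{-2K_0\Pi_p}-E .
\end{equation}
This operator is linear in $\Pi_p$ and, by Eq.~(\ref{eident}), has zero
mean at the pure critical point. For any real $K_p$,
\begin{equation}
e^{K_p\Pi_p}=N_p\,e^{K_0\Pi_p}\,(1+x_p\phi_p),
\label{factor}
\end{equation}
where, with $v=e^{-2K_p}$,
\begin{equation}
\begin{aligned}
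&x_p=x(v)=\frac{v-v_0}{D},\qquad
N_p=\frac{e^{K_p-K_0}D}{1-v_0^2},\\
&D=1-vv_0+E(v-v_0).
\end{aligned}
\label{xdef}
\end{equation}
Indeed, $D(1+x_p\phi_p)=1-vv_0+(v-v_0)v_0^{\Pi_p}$, which equals
$1-v_0^2$ for $\Pi_p=1$ and $(v/v_0)(1-v_0^2)$ for $\Pi_p=-1$.

Since $v_0<E<1$, $D$ is positive for all $v\ge0$. The function $x(v)$ is
increasing and bounded, with
\begin{equation}
\begin{aligned}
&x(0)\approx-0.2350,&& x(1)=\frac{1}{1+E}\approx0.7518,\\
&x(1/v_0)=\frac1E\approx3.028,&& x(\infty)\approx8.92 .
\end{aligned}
\label{xvalues}
\end{equation}
Positive couplings correspond to $x(0)<x<x(1)$. In that range
Eq.~(\ref{jdual}) gives $x=\theta/(1+E\theta)$ with
$\theta=\tanh(J_b-\beta_0)$.

The factors $N_p$ only add an analytic term to $F$. Dropping them and
averaging over $n$ replicas, we obtain $n$ pure critical gauge models
coupled on each plaquette by the exact, positive weight
\begin{equation}
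\Big[\prod_{a=1}^n(1+x_p\phi_p^a)\Big]=1+\sum_{k=1}^nm_kS_{k,p},
\label{replica}
\end{equation}
where
\begin{equation}
m_k=[x_p^k],\qquad
S_{k,p}=\sum_{a_1<\dots<a_k}\phi_p^{a_1}\cdots\phi_p^{a_k}.
\end{equation}
The disorder distribution enters only through the moments $m_k$, and
$m_k$ multiplies an operator involving exactly $k$ distinct replicas.

For the RPGM we set $\delta=(K-K_0)/\sinh2K_0$. A regular plaquette has
$x=-\delta+O(\delta^2)$ and a wrong-sign one has $x=1/E+O(\delta)$.
Therefore, up to terms of second order in $\delta$ and $q$,
\begin{equation}
m_1=-\delta+\frac qE,\qquad m_k=\frac{q}{E^k}\quad(k\ge2).
\label{mrpgm}
\end{equation}

We compare it with the model in which
\begin{equation}
x_p=\mu\pm\sqrt{g}
\label{fm}
\end{equation}
with equal probabilities. For small $\mu$ and $g$ all its couplings are
positive, so it is exactly dual to a weakly random ferromagnet, with
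$J_b=\beta_0+x_p+O(x_p^2)$. We call it the \emph{equivalent
ferromagnet}. Its moments are polynomials in $\mu$ and $g$. Up to terms
of second order in these parameters,
\begin{equation}
m_1=\mu,\qquad m_2=g,\qquad m_k=0\quad(k\ge3).
\label{mfm}
\end{equation}
If $\mu$ and $g$ are the mean and the variance of $x_p$ in the RPGM, the
two models have exactly the same $m_1$ and $m_2$. Their weights
(\ref{replica}) then differ only in the terms with $k\ge3$.

\section{Critical behavior for weak disorder}
\label{rg}

We use the following two properties of the RG flow.

(A) Close to the pure critical point, the replicated model is described
by scaling fields that are smooth functions of the lattice couplings and
are multiplied by $\ell^{y}$ when lengths are rescaled by
$\ell$~\cite{Wegner-72}. Quenched averages are given by the limit
$n\to0$. This is the usual RG setting of the Harris
criterion~\cite{Cardy-book}.

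(B) The critical trajectory that leaves the Ising fixed point when a
ferromagnet is made weakly random ends at the RDI fixed point. There the
only relevant even perturbation is the thermal one, to which the
temperature couples with a nonzero coefficient. This is the accepted
picture of random Ising magnets, supported by field
theory~\cite{PV-00,CPPV-04,KS-17} and by
simulations~\cite{Betal-98,HPPV-07-rdi}.

Both properties can be used in the gauge variables. Every local
gauge-invariant operator is a polynomial in the $\Pi_p$, and inserting
$\Pi_p$ in Eq.~(\ref{duality}) amounts to $u_b\to-u_b$. Local
perturbations of a gauge model with positive couplings are therefore
local even perturbations of the dual ferromagnet. In particular, the
local scaling operators of the pure model are the even Ising operators,
see, e.g., Ref.~\cite{SSN-21}.

We first list the relevant perturbations. At the pure fixed point the
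replicas are decoupled, and the scaling operators are products of
operators of single replicas. A product that is nontrivial in $k$
replicas has dimension at least $k\Delta_\varepsilon$. The
disorder-averaged model is invariant under replica permutations,
translations, and the cubic group. Hence total derivatives, vectors, and
the traceless stress tensor do not contribute. By Eq.~(\ref{dims}), only
two relevant operators remain,
\begin{equation}
\begin{aligned}
&\sum_a\varepsilon_a, && y_t=3-\Delta_\varepsilon\approx1.587,\\
&\sum_{a<b}\varepsilon_a\varepsilon_b,&&
y_g=3-2\Delta_\varepsilon\approx0.175,
\end{aligned}
\label{relevant}
\end{equation}
where $\varepsilon$ is the energy operator. We denote their scaling
fields by $u_t$ and $u_g$. All other fields $u_i$ have
$y_i\le-\omega_{\cal I}$. Those involving three or more replicas have
$y_i\le3-3\Delta_\varepsilon\approx-1.24$.

We next compute $u_t$ and $u_g$. To first order, the perturbation of the
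decoupled Hamiltonian is $-\sum_p\sum_km_kS_{k,p}$. Since $\phi_p$ is
the lattice energy density with its mean removed,
\begin{equation}
\phi_p=A\,\varepsilon+\hbox{operators of higher dimension},
\end{equation}
with $A\ne0$ and \emph{no term proportional to the identity}. Therefore
$S_{k,p}$ contains only scaling operators that are nontrivial in exactly
$k$ replicas. Only $S_{1,p}$ contributes to $u_t$, and only $S_{2,p}$
contributes to $u_g$. Absorbing the factors $A$ and $A^2$ in the
normalizations, we have $u_t=m_1$ and $u_g=m_2$ at first order, for any
distribution. Equations (\ref{mrpgm}) and (\ref{mfm}) give
\begin{equation}
\begin{aligned}
&\hbox{RPGM:}&& u_t\simeq-\delta+q/E,&& u_g\simeq q/E^2,\\
&\hbox{ferromagnet:}&& u_t\simeq\mu,&& u_g\simeq g,
\end{aligned}
\label{fields}
\end{equation}
with corrections of second order. Moreover, $u_g$ vanishes identically
for $q=0$ and for $g=0$, where the replicas are decoupled. Thus $u_g>0$
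in both models. Both maps in Eq.~(\ref{fields}) have a nonzero Jacobian,
so for every small $(\delta,q)$ with $q>0$ there is a ferromagnet with
exactly the same $u_t$ and $u_g$.

Equation (\ref{fields}) can be checked without replicas. At $K=K_0$ and
finite $L$ one has exactly
\begin{equation}
\begin{aligned}
\partial_qF\big|_{q=0}&=3\ln(E+\bar\phi)\\
&=3\Big(\ln E+\frac{\bar\phi}{E}-\frac{\bar\phi^2}{2E^2}
+\frac{\bar\phi^3}{3E^3}-\dots\Big),
\end{aligned}
\label{check}
\end{equation}
where $\bar\phi=\langle\phi_p\rangle_0\sim L^{-\Delta_\varepsilon}$. For
the ferromagnet, the $L$-dependent first-order change of $F$ is
$3(\mu\bar\phi-g\bar\phi^2/2)$. The terms of $VF$ that grow as $L^{y_t}$
and $L^{y_g}$ agree precisely when $\mu=q/E$ and $g=q/E^2$. The
remaining difference decays as $L^{-1.24}$.

We can now follow the flow. Fix a small $g_0>0$ within the region where
(A) applies, and rescale lengths by
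\begin{equation}
\ell=(g_0/u_g)^{1/y_g}\sim q^{-1/y_g}.
\end{equation}
The renormalized Hamiltonian has scaling fields
\begin{equation}
(t,\;g_0,\;u_i\ell^{y_i}),\qquad t=u_t\ell^{y_t}.
\end{equation}
As $K$ varies at fixed $q$, it traces a curve ${\cal C}_q$, which we
parametrize by $t$ in a fixed interval. Its irrelevant components and
their derivatives with respect to $t$ are $O(\ell^{-\omega_{\cal I}})$.
Hence, for $q\to0$, ${\cal C}_q$ and its tangent converge to those of
the line ${\cal C}_0=\{(t,g_0,0)\}$. The curves of the ferromagnet
converge to the same line for $g\to0$.

By (B), ${\cal C}_0$ crosses the set of Hamiltonians attracted by the
RDI fixed point. This set has codimension one, and the crossing is
transversal. By the implicit function theorem, any curve sufficiently
close to ${\cal C}_0$ also crosses it transversally. This applies to
${\cal C}_q$ for all $q$ below some $q_0>0$. We conclude that \emph{for
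$0<q<q_0$ the RPGM has a continuous transition controlled by the RDI
fixed point, with $K-K_c(q)$ as the thermal variable.}

The argument only uses $m_1$, $m_2$, and the fact that the higher
moments are $O(m_2)$. By Eq.~(\ref{xvalues}), $|m_k|\le9^{k-2}m_2$ for
every distribution of couplings. The conclusion therefore extends to any
uncorrelated plaquette disorder with small $m_2$, whether it consists of
rare strong defects or of small fluctuations on all plaquettes.

The asymptotic behavior follows from Eq.~(\ref{rdiexp}). The
specific-heat exponent is $\alpha=-0.049(6)$, and the energy cumulants
scale as
\begin{equation}
B_k\approx L^{k/\nu-3}\,{\cal B}_k\big((K-K_c)L^{1/\nu}\big)+b_k,
\end{equation}
with $\nu=0.683(2)$, analytic backgrounds $b_k$, and relative
corrections of order $L^{-\omega}$. In particular
$B_3\sim L^{1.39(1)}$. Up to normalizations, the functions ${\cal B}_k$
are those of an RDI ferromagnet whose partition function is summed over
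the eight boundary conditions.

The nonlocal observables are also determined. A Wilson loop reverses
$u_b$ on the bonds crossing a surface that spans it. The string tension,
defined from the disorder average of the logarithm of the modulus of the
loop, is thus the dual interface tension. It vanishes as
$(K_c-K)^{2\nu}$ with $2\nu=1.366(4)$. Reversing the couplings along a
dual path of endpoints $y,y'$ inserts a pair of monopoles and multiplies
$Z$ by $\langle s_ys_{y'}\rangle$. At $K_c$ the average of this ratio
decays as $|y-y'|^{-1-\eta}$, with $\eta=0.036(1)$.

The crossing occurs at finite $t$, that is, at
$u_t=O(\ell^{-y_t})=O(q^{1/\alpha_{\cal I}})$. Since
$1/\alpha_{\cal I}\approx9.1$, this is negligible compared with the
analytic second-order terms, as in spin systems~\cite{HPPV-07}. The
transition line therefore satisfies
\begin{equation}
m_1=O(q^2),
\label{m1zero}
\end{equation}
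and Eq.~(\ref{mrpgm}) gives
\begin{equation}
K_c(q)=K_0+\frac{\sinh2K_0}{E}\,q+O(q^2),
\label{slope}
\end{equation}
with $\sinh(2K_0)/E\approx6.613$.

Finally, Eq.~(\ref{fields}) fixes the whole crossover from pure to
random behavior. For $q\to0$ and $L\to\infty$ at fixed
\begin{equation}
X=\frac{K_c(q)-K}{\sinh2K_0}\,L^{y_t},\qquad
Y=\frac{q}{E^2}\,L^{y_g},
\end{equation}
the FSS functions of the RPGM equal those of the ferromagnet at
$(\mu-\mu_c)L^{y_t}=X$ and $gL^{y_g}=Y$, with no adjustable constant. An
Ising model with a small fraction $c$ of missing bonds has
$m_2\simeq c\,x(0)^2$. It has the same crossover as the RPGM when
\begin{equation}
c=\frac{q}{E^2\,x(0)^2}\approx166\,q .
\label{factor166}
\end{equation}

\section{Comparison with the numerical results}
\label{num}

We first test Eq.~(\ref{m1zero}). Solving $m_1=0$ with the exact
expression (\ref{xdef}) gives $q=0.0147$ at $K=0.8940$ and $q=0.0210$ at
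$K=1$. The transition points of Ref.~\cite{BV-26} are $q=0.015$ at
$K=0.8940(8)$ and $q=0.0219(3)$ at $K=1$. The deviations are $2\%$ and
$4\%$, consistent with the neglected $O(q^2)$ terms. This supports our
expression for the thermal field, although it does not test the value of
$\nu$.

Equation (\ref{factor166}) shows that a small $q$ need not be a weak
disorder. Table~\ref{tab} lists $m_1$ and $m_2$ at several published
critical points. For spin models they follow from Eq.~(\ref{xdef}) with
$v=\tanh J_b$. The leading RDI scaling correction vanishes at bond
occupation $0.54(2)$ in the diluted model~\cite{HPPV-07-rdi}, and at a
fraction $0.883(3)$ of ferromagnetic bonds in the $\pm J$
model~\cite{HPPV-07}. These rather different models both have
$m_2\approx0.045$. The two simulated points of the RPGM have values
about four and eight times larger.

\begin{table}[t]
\begin{tabular}{lccccc}
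\hline\hline
model & disorder & coupling & $m_1$ & $m_2$ & $\nu_{\rm eff}$\\
\hline
diluted & $0.30$ & $0.3267$ & $0.0003$ & $0.024$ & $0.670$\\
diluted & $0.45$ & $0.4323$ & $0.0011$ & $0.046$ & $0.688$\\
$\pm J$ & $0.117$ & $0.3006$ & $0.0012$ & $0.043$ & \\
RPGM & $0.015$ & $0.8940$ & $0.0012$ & $0.198$ & $0.82(2)$\\
RPGM & $0.0219$ & $1$ & $0.0036$ & $0.373$ & $0.84(8)$\\
\hline\hline
\end{tabular}
\caption{The moments $m_1$ and $m_2$ at the critical points of
Refs.~\cite{HPPV-07-rdi,HPPV-07,BV-26}. The second column is the
fraction of missing or wrong-sign couplings. For the bond-diluted Ising
model, $\nu_{\rm eff}=\ln(32/12)/\ln(R'_{32}/R'_{12})$, where $R'_L$ is
the derivative of $\xi/L$ with respect to the coupling, as tabulated in
Ref.~\cite{HPPV-07-rdi}. For the RPGM we quote the estimates of
Ref.~\cite{BV-26}.}
\label{tab}
\end{table}

These values are out of reach for any ferromagnet with independent
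bonds. For such a model $x(0)\le x_p\le x(1)$, so the average of
$(x_p-x(0))(x(1)-x_p)$ is non-negative. This gives
\begin{equation}
m_2\le0.177+0.517\,m_1 .
\label{bound}
\end{equation}
Equality holds only when every $J_b$ is zero or infinite, that is, in
the percolation limit. Both RPGM entries of Table~\ref{tab} violate
Eq.~(\ref{bound}).

The remaining remarks of this section are only indicative. Strongly
diluted ferromagnets show effective exponents above the asymptotic
one~\cite{Betal-98,BCBJ-02}, and these converge slowly because $\omega$
is small. The first two rows of Table~\ref{tab} show the same trend on
lattices as large as those of Ref.~\cite{BV-26}. Extrapolating them to
$m_2=0.198$ gives $\nu_{\rm eff}\approx0.73$ if the extrapolation is
linear in $\ln m_2$, and $\nu_{\rm eff}\approx0.82$ if it is linear in
$m_2$. The observables differ and the extrapolation is long, but a shift
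of the observed size is not surprising. The topological transition of
the gauge Higgs model was analyzed in Ref.~\cite{BV-26-H} at the same
$q=0.015$, and is exposed to the same corrections.

A direct test would be to simulate the RPGM where $m_1\approx0$ and
$m_2\approx0.045$, that is, at $q\approx0.0045$ and $K\approx0.79$. This
estimate of the optimal disorder neglects the higher moments. We expect
effective exponents much closer to $0.683$ in that region.

\section{Conclusions}
\label{conclu}

We have studied the 3D ${\mathbb Z}_2$ gauge model with a small
concentration of quenched wrong-sign plaquettes. Its replicated weight
coincides with that of the dual of a random-bond ferromagnet, up to
operators involving at least three replicas. These are irrelevant, so
the two models leave the pure fixed point along the same RG trajectory.
Under the standard RG properties (A) and (B), the weak-disorder
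transitions are dual to the RDI transition, with $\nu=0.683(2)$.

This confirms two statements of Ref.~\cite{BV-26}: the pure critical
behavior is unstable, and the resulting class is independent of the
disorder distribution. It replaces $\nu=0.82(2)$ as the weak-disorder
exponent, and shows that no new fixed point is needed. The result also
applies to the ${\mathbb Z}_4$ model with the standard plaquette action
and random signs, whose partition function is the square of a
${\mathbb Z}_2$ one in every sample~\cite{BV-26}.

We have not shown that $q_0$ exceeds the simulated values of $q$. If a
single class governs the transition line up to the Nishimori point
$q_N\approx0.033$~\cite{OAIM-04}, as proposed in Ref.~\cite{BV-26}, then
it is the RDI class and $0.82$ is an effective exponent. The value
$0.82$ could be asymptotic only if an additional multicritical point at
some $q<0.015$ separated the RDI transitions from a distinct
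strong-disorder regime. We know of no evidence for such a point, and the
results of Sec.~\ref{num} favor the first possibility. The Nishimori
point itself, and the transitions below it, are outside the reach of the
present method.

\end{document}
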